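\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdim}{sdim}
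\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title{\large Cap Diagrams and the Cohomology of Simple Modules\\ over Basic Classical Lie Superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be $\gl(m|n)$, $\osp(r|2n)$ or an exceptional basic Lie superalgebra. We compute the cohomology $H^*(\fg,L)$ in all degrees, for every finite dimensional simple module $L$. It vanishes unless $L$ is in the principal block. In that block it is a free $H^*(\fg)$-module of rank $|\sdim L|$, and the degrees of the generators are given by the weights of paths in a graph $\cG$ built from cap diagrams.

The main step is to show that the relative Ext groups between two simple modules form a Cohen--Macaulay module over the relative cohomology ring.
\end{abstract}

\section{Introduction.}

A semisimple Lie algebra has no cohomology with coefficients in a nontrivial finite dimensional simple module. This theorem of Whitehead fails for Lie superalgebras, and the problem of finding $H^*(\fg,L)$ has been studied since Fuks and Leites treated trivial coefficients in 1984, \cite{FL}, \cite{F}. General results were obtained by Gruson \cite{Gr1} and by Scheunert and Zhang \cite{ScZ}. There are computations in all degrees for $\fsl(2|1)$, \cite{T}, and for $\osp(3|2)$, \cite{Gr2}. In arbitrary rank, the best result we know for general simple $L$ is that of Su and Zhang \cite{SuZ}, who found $H^1$ and $H^2$ for $\fsl(m|n)$ and $\osp(2|2n)$.

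We solve the problem for the complex basic classical Lie superalgebras. If $L$ is in the principal block, Theorem A gives an isomorphism of $H^*(\fg)$-modules
\[
H^*(\fg,L)\cong H^*(\fg)\otimes W_L,\qquad \dim W_L=|\sdim L|,
\]
together with a formula without signs for the graded dimension of $W_L$. All other simple modules have zero cohomology. For $\fsl(n|n)$ and $\psl(n|n)$ the answer takes a slightly different form, see Corollary \ref{psl}. We do not treat the strange series $\mathfrak p(n)$ and $\mathfrak q(n)$.

More has been known about cohomology relative to the even part $\fg_0$. For $\gl(m|n)$ the dimensions of the relative Ext groups between simple modules were found by Brundan \cite{Br}. The groups $\Ext^1$ were described in terms of diagrams by Musson and Serganova \cite{MS}, and in the orthosymplectic case by Gorelik \cite{Go}. The support variety of a simple module has dimension equal to its atypicality, \cite{BKN2}, \cite{K}. These results do not determine $H^*(\fg,L)$, which depends on the structure of $H^*(\fg,\fg_0;L)$ as a module over $H^*(\fg,\fg_0)$. This structure is the subject of Theorem B.

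Our formula resembles one in \cite{MS}, whose cap diagrams we use for $\gl(m|n)$. There an alternating sum of homological multiplicities is written in the free abelian group on cap diagrams, and after cancelation it becomes a count of paths made of weighted legal moves. We obtain a similar count for the numerator of the Hilbert series of $H^*(\fg,\fg_0;L)$. Our moves are different, since they remove caps and keep track of a height function, and our cancelation is telescopic.

Three ideas are borrowed. Passing from a simple module to the middle layer of its translate through a wall, with a parity argument, is Vogan's method \cite{V}. The recursion (\ref{flip}) is modeled on that of Lascoux and Sch\"utzenberger \cite{LS}. The way we extract a numerator from it is a variant of Stanley's treatment of $P$-partitions \cite{St}.

Section 2 defines the graph $\cG$ and states Theorem A. Section 3 collects what we need about translation functors. For $\osp(r|2n)$ this rests on the diagram algebras of Ehrig and Stroppel and of Heidersdorf, Nehme and Stroppel. Theorem B is proved in Section 4, and the cancelation is carried out in Section 5. In Section 6 we finish the proof of Theorem A.

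\section{A Formula for the Cohomology.}

We use diagrams of two types. In {\it type A} set $Y=\Z$ and $\eps=1$. In {\it type D} set $Y=\Z_{\ge0}$ and $\eps=2$. The elements $y\in Y$ are called {\it gaps}, and the numbers $y+\frac12$ are called {\it vertices}. Every gap is {\it inner}, except for the gap $0$ in type D.

A {\it cap diagram} consists of finitely many caps, each joining two vertices, and a vertical ray at every other vertex. No two of these may meet. In type D a cap may carry a dot, provided that it lies under no other cap and has no ray to its left. Let $\cD_k$ be the set of diagrams with $k$ caps.

In type D let $\sigma$ be the involution of $\cD_k$ that adds or removes the dot on the cap at the vertex $\frac12$. If there is a ray at this vertex, $\sigma$ does nothing. In type A set $\sigma=1$.

For an inner gap $y$, define $\iota_y:\cD_{k-1}\to\cD_k$ by moving all vertices $\ge y-\frac12$ two steps to the right, and then joining $y-\frac12$ to $y+\frac12$ by an undotted cap. In type D we also set $\iota_0=\sigma\iota_1$. Every diagram with at least one cap is in the image of some $\iota_y$.

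Let $O_0$ be the diagram with no caps, and set
\[
O_k=\iota_{y_k}O_{k-1},\qquad\text{where $y_k=k$ in type A and $y_k=0$ in type D.}
\]
Thus $O_k$ consists of $k$ nested caps in type A, and of $k$ adjacent dotted caps in type D. It is not in the image of $\iota_y$ for $y\ne y_k$.

A {\it height function} is a map $h:Y\to\Z$ with $|h(y+1)-h(y)|=1$ for all $y$. If $y$ is inner and $h(y-1)=h(y+1)$, we define the height function $h/y$ by
\[
(h/y)(z)=h(z)\ \text{ for } z\le y-1,\qquad (h/y)(z)=h(z+2)\ \text{ for } z\ge y-1 .
\]
Write $z\prec y$ if $h(z)<h(y)$, or if $h(z)=h(y)$ and $z<y$. Let $h^{[y]}$ be obtained from $h$ by adding $2$ at every gap $z\prec y$. This is again a height function, and it takes the value $h(y)+1$ at each neighbor of $y$.

The graph $\cG$ is defined on the set of pairs $(D,h)$. Given such a pair, choose an inner gap $y$ and an integer $c$ with $0\le c<\eps$. Set $s=1$ if $0\prec y$, and $s=0$ otherwise. If $\sigma^{c+s}D=\iota_yD'$, there is an edge
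\[
(D,h)\longrightarrow (D',\;h^{[y]}/y+2c)\qquad\text{of weight } h(y)+2c+1,
\]
which we call a {\it legal move}. The weight $l(\gamma)$ of a path $\gamma$ is the total weight of its edges.

Set $h_k(y)=|y-k|$ in type A, and $h_k(y)=y$ in type D. For $D\in\cD_k$ define
\begin{equation}\label{PD}
P_D(t)=t^{-\eps k(k+1)/2}\sum_\gamma t^{\,l(\gamma)},
\end{equation}
where $\gamma$ runs over the paths of length $k$ that start at $(D,h_k)$.

Next we attach diagrams to modules. The {\it principal block} of $\fg$ is the block of the trivial module in the category of finite dimensional modules that are semisimple over $\fg_0$, taken up to change of parity. Let $d$ be the defect of $\fg$. To each $D\in\cD_d$ there corresponds a module $L(D)$, with $L(O_d)=\C$, as follows.
\begin{itemize}
\item For $\gl(m|n)$, and for its quotient $\pgl(m|n)$ by the center, we use type A, with $d=\min(m,n)$. The diagram of a simple module is its cap diagram from \cite{MS} with the core symbols deleted. Recall that $\pgl(m|n)\cong\fsl(m|n)$ if $m\neq n$.
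\item For $\osp(r|2n)$ we use type D, with $d=\min(\lfloor r/2\rfloor,n)$. The $L(D)$ are the simple modules in the principal block of the supergroup $OSp(r|2n)$. We reflect the cup diagram from \cite{ES1} in the number line, and delete the core symbols and any dot on a ray.
\item For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ we use type D, with $d=1$. The Ext graph of the principal block is the Dynkin diagram $D_\infty$. Number its nodes by $Y$ so that $0$ and $1$ are the two ends, and let $L(\iota_yO_0)$ be the module at the node $y$.
\end{itemize}
In the first two cases we translate all diagrams, or apply $\sigma$ to all of them, if this is needed to make $L(O_d)$ trivial. We call $\fg=\osp(2d|2n)$ with $1\le d\le n$ the {\it Pfaffian case}.

\begin{thmA}
Let $\fg$ be $\gl(m|n)$, $\pgl(m|n)$, $\osp(r|2n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$, and let $L$ be a finite dimensional simple $\fg$-module.
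\begin{itemize}
\item[(a)] If $L$ is not in the principal block, then $H^*(\fg,L)=0$.
\item[(b)] If $L$ is in the principal block, then $H^*(\fg,L)$ is a free graded $H^*(\fg)$-module of rank $|\sdim L|$.
\item[(c)] In (b), let $P_L(t)$ be the generating function for the degrees of a basis. Outside the Pfaffian case $L\cong L(D)$ for some $D$, and $P_L=P_D$. In the Pfaffian case $L$ is a summand of some $L(D)$, and
\[
P_L=(1+t^{2d})^{-1}\sum_{D'\in\{D,\sigma D\}}P_{D'} .
\]
\end{itemize}
\end{thmA}

In the Pfaffian case, dividing by $1+t^{2d}$ amounts to keeping only the paths whose first move has $c=0$. For the rings $H^*(\fg)$ see \cite{FL}, \cite{F}, \cite{Gr1}. For instance, if $m\ge n$ then $H^*(\gl(m|n))\cong H^*(\gl(m))$, so the Poincar\'e polynomial of $H^*(\gl(m|n),L(D))$ is
\[
P_D(t)\,(1+t)(1+t^3)\cdots(1+t^{2m-1}).
\]

\begin{example}
Let $\fg=\gl(n|n)$ with $n\ge2$, and $L=\psl(n|n)$. The diagram has two adjacent caps over the gaps $n\pm1$, lying under $n-2$ nested caps. There are two paths. If the left cap is removed first, the weights are $2$ followed by $2,3,\dots,n$. If the right cap is removed first, they are $2$ followed by $4,5,\dots,n+2$. Hence $P_L=t+t^{2n-1}$.
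\end{example}

\begin{example}
In type D with $d=1$, the polynomial attached to $\iota_yO_0$ is $1$ for $y=0$, it is $t^2$ for $y=1$, and it is $t^{y-1}+t^{y+1}$ for $y\ge2$. For $D(2,1;\alpha)$ the node $1$ is the adjoint module, and its class of degree $2$ is the deformation of $\alpha$.

For $\osp(2d+1|2d)$ the natural module has diagram $\sigma O_d$. There is a single path, and $P_L=t^{2d}$.
\end{example}

\section{Translation Functors.}

Let $G$ be $GL(m|n)$, $OSp(r|2n)$, or the simply connected supergroup of an exceptional algebra. Fix a central involution in $G_0$ that acts by $-1$ on $\fg_1$. Let $\cF$ be the category of finite dimensional $G$-modules on which this involution acts as the parity operator. Set
\[
E(M,N)=\bigoplus_jE^j(M,N)=\bigoplus_j\Ext^j_\cF(M,N),\qquad R=E(\C,\C).
\]
The ring $R$ acts on $E(M,N)$ through the tensor product.

We use the following facts from \cite{BKN1}. The space $E(M,N)$ is the subspace of $\Ext^*_{(\fg,\fg_0)}(M,N)$ fixed by the component group of $G_0$, and both are finitely generated $R$-modules. The ring $H^*(\fg,\fg_0)=S(\fg_1^*)^{\fg_0}$ is polynomial. Outside the Pfaffian case it equals $R$, and its generators have degrees $2\eps,4\eps,\dots,2\eps d$. In the Pfaffian case $R$ is polynomial with these same degrees, and $H^*(\fg,\fg_0)$ is obtained by adjoining a square root of the last generator.

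For an inner gap $y$ and $D\in\cD_k$, define $\pi_yD$ as follows. Join the vertices $y\pm\frac12$ by an arc below the line, delete them, and move the vertices on their right two steps to the left. Dots on the same strand cancel in pairs, and dots on rays are erased. If two rays are joined, or a dotted circle appears, the result is $0$. An undotted circle is replaced by the scalar $-(t+t^{-1})$. In type D set $\pi_0=\pi_1\sigma$.

Each element of $\cD_{k-1}$ occurs in only finitely many $\pi_yD$, so $\pi_y$ also acts on infinite linear combinations. For inner gaps we have the Temperley--Lieb relations
\begin{equation}\label{TL1}
\pi_y\iota_y=-(t+t^{-1}),\qquad \pi_y\iota_{y\pm1}=1,
\end{equation}
\begin{equation}\label{TL2}
\iota_z\iota_y=\iota_y\iota_{z-2},\quad \pi_y\iota_z=\iota_{z-2}\pi_y,\quad \pi_z\iota_y=\iota_y\pi_{z-2}\qquad(z\ge y+2).
\end{equation}
In type D we also have $\pi_1\sigma\iota_1=0$, and $\sigma$ commutes with $\iota_y$ and $\pi_y$ for $y\ge2$.

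Suppose $G$ is $GL(m|n)$ or $OSp(r|2n)$, and let $\cB$ be a block of $\cF$ of atypicality $k$. Deleting the core as in Section 2 labels the simple objects of $\cB$ by $\cD_k$. We call this labeling {\it admissible}, and likewise its translates in type A and its composite with $\sigma$ in type D. If $k=0$, then $\cB$ is semisimple. The next result summarizes known facts in this notation.

\begin{theorem}\label{input}
Let $\cB$ be an admissibly labeled block of atypicality $k\ge1$, and let $y\in Y$. There are an admissibly labeled block $\cB'$ of atypicality $k-1$ and biadjoint exact functors $T:\cB\to\cB'$ and $T^*:\cB'\to\cB$ with the following properties. Both are composites of tensor products with finite dimensional modules and projections onto blocks.
\begin{itemize}
\item[(a)] $TL(\iota_yD')=L(D')$, and $T$ kills all other simple modules.
\item[(b)] The module $M=T^*L(D')$ has head and socle isomorphic to $L(\iota_yD')$, and
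\[
\rad M/\soc M\cong\bigoplus_{\pi_yD=D'}L(D).
\]
\item[(c)] The blocks $\cB,\cB'$ are the categories of finite dimensional modules over nonnegatively graded algebras $A,A'$, whose degree zero parts are spanned by the primitive idempotents $e_D$. The functors have graded lifts for which (a) holds without shifts, and the three layers in (b) lie in consecutive degrees. The degree one parts of $e_{\iota_yD}Ae_{\iota_yD'}$ and $e_DA'e_{D'}$ have the same dimension.
\item[(d)] $\cB$ contains a simple module $N_0$ such that $\Ext^*_{(\fg,\fg_0)}(N_0,N_0)$ is a polynomial ring on $k$ generators of even degree.
\end{itemize}
\end{theorem}

For $GL(m|n)$, parts (a)--(c) are contained in \cite{BS2}, \cite{BS4}. For $OSp(r|2n)$ the algebra $A$ is that of \cite{ES1}, \cite{ES2}. The identification of translation functors with graded projective functors, and their effect on simple modules, are in \cite{HNS}.

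In both cases $T$ first applies equivalences that move core symbols out of the way or change the dot on the first strand. It then applies the translation functor that removes a cap on adjacent vertices, and projects to a block. The last assertion of (c) holds because $A$ has a basis of oriented circle diagrams, and $\iota_y$ adds a small circle whose two orientations have degrees $0$ and $2$.

For (d), recall from \cite{GS} that a block of $\fg$-modules of atypicality $k$ is equivalent to the principal block of $\gl(k|k)$, or of $\osp(2k+i|2k)$ with $i\in\{0,1,2\}$. Take the module that corresponds to $\C$. It extends to $G$: when $r$ is even its weight diagram has a cross at zero, so its highest weight is fixed by the diagram automorphism. One extension lies in $\cB$. Indeed, by Frobenius reciprocity, the simple $\fg$-modules occurring in objects of $\cB$ make up a union of blocks.

Let $\det$ be the character of order two of $OSp(r|2n)$. In the Pfaffian case the labeling of \cite{ES1} satisfies
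\begin{equation}\label{det}
L(D)\otimes\det\cong L(\sigma D)\qquad\text{in the principal block.}
\end{equation}

If $\fg$ is exceptional, we consider only the principal block. By \cite{Ge} and \cite{Ma}, the projective cover $M$ of $L(\iota_yO_0)$ has the structure described in (b). We let $\cB'$ be the category of vector spaces, $T=\Hom(M,-)$, $T^*=M\otimes-$ and $N_0=\C$. Then $T^*$ is left adjoint to $T$, and (a), (b), (d) hold. With this convention the arguments below cover the exceptional case too.

Suppose that $L,N\in\cB$ are simple with $TL\ne0$, and put $M=T^*TL$. In all cases adjunction gives an isomorphism of $R$-modules
\begin{equation}\label{adj}
E(M,N)\cong E(TL,TN).
\end{equation}
It identifies the map $E(L,N)\to E(M,N)$ induced by $M\to L$ with the map given by $T$.

Write $D_1\rightsquigarrow D_2$ if $D_1=\iota_yD'$ and $\pi_yD_2=D'$ for some $y$ and $D'$. By (b), $L(D_2)$ is then a summand of the middle layer of $T^*TL(D_1)$.

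\begin{lemma}\label{conn}
Any element of $\cD_k$ can be reached from any other by a chain of arrows $\rightsquigarrow$.
\end{lemma}

\begin{proof}
We use induction on $k$, the set $\cD_0$ being a point. By (\ref{TL1}) there are arrows in both directions between $\iota_yD'$ and $\iota_{y+1}D'$ when $y$ is inner. In type D we have $\pi_0\iota_2=\pi_2\iota_0=\sigma$, which gives arrows in both directions between $\iota_0D'$ and $\iota_2\sigma D'$. So every diagram is joined in both directions to $\iota_yD'$, for a fixed $D'$ and all large $y$. By (\ref{TL2}), an arrow $D'\rightsquigarrow D''$ gives an arrow $\iota_yD'\rightsquigarrow\iota_yD''$ for all large $y$. Now apply the induction hypothesis.
\end{proof}

\begin{lemma}\label{ext1}
If $L,N\in\cB$ are simple, then $T:E^1(L,N)\to E^1(TL,TN)$ is surjective.
\end{lemma}

\begin{proof}
In the exceptional case the target is zero. Otherwise suppose $TL\ne0$, and put $M=T^*TL$ and $U=\rad M/\soc M$. The previous proof shows that $U\ne0$. Since $\soc M$ is simple, it is not a summand of $\rad M$, so every map $\rad M\to N$ factors through $U$. Hence there is an exact sequence
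\[
\Hom(U,N)\longrightarrow E^1(L,N)\stackrel{T}{\longrightarrow}E^1(TL,TN).
\]
For every $L$ there is a choice of $y$ with $TL\ne0$. By Theorem \ref{input}(c) and induction on $k$, it follows that all extensions between simple modules have internal degree one. Their dimensions are therefore given by the degree one part of $A$.

If $TN\ne0$ as well, then $\Hom(U,N)=0$ because $TU=0$. So $T$ is injective, and by Theorem \ref{input}(c) its source and target have the same dimension.
\end{proof}

For $GL(m|n)$ the equality of dimensions can also be read off from Theorem B of \cite{MS}.

\section{Depth of the Ext Modules.}

Call a finitely generated graded $R$-module {\it $k$-pure} if it lives in degrees of a single parity, and is either zero or Cohen--Macaulay of Krull dimension $k$. A direct summand of a $k$-pure module is $k$-pure.

\begin{thmB}
If $L$ and $N$ are simple modules in a block $\cB$ of atypicality $k$ as in Section 3, then $E(L,N)$ is $k$-pure.
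\end{thmB}

We start from the single pair $(N_0,N_0)$ and spread purity along the arrows $\rightsquigarrow$.

\begin{lemma}\label{step}
Let $L,N\in\cB$ be simple with $TL\ne0$. Put $M=T^*TL$ and $U=\rad M/\soc M$. Assume that $E(L,N)$ is $k$-pure, that $E(M,N)$ is $(k-1)$-pure, and that $E(L,N)\to E(M,N)$ is surjective. Then $E(U,N)$ is $k$-pure, and for all $j\in\Z$ there is an exact sequence
\begin{equation}\label{four}
0\to E^{j-1}(L,N)\to E^j(U,N)\to E^{j+1}(L,N)\stackrel{T}{\to} E^{j+1}(TL,TN)\to0 .
\end{equation}
The middle map is the Yoneda product with a class in $E^1(L,U)$.
\end{lemma}

\begin{proof}
We omit $N$ from the notation. Put $\overline M=M/\soc M$, and let
\[
E(L)\stackrel{p}{\longrightarrow}E(\overline M)\stackrel{q}{\longrightarrow}E(M)
\]
be induced by the projections. Let $K$ be the kernel of the surjection $qp$.

A Cohen--Macaulay module of dimension $k$ has no nonzero submodule of smaller dimension. So the restriction $E(M)\to E(\soc M)=E(L)$ is zero. The long exact sequence now shows that $\ker q$ is isomorphic to $E(L)$ with its degrees raised by one.

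The map $p$ sends $K$ into $\ker q$. These two modules live in opposite parities, so $p(K)=0$. Hence $\ker p=K$, and $q$ maps the image of $p$ isomorphically onto $E(M)$. It follows that $\operatorname{coker}p\cong\ker q$. The sequence $0\to U\to\overline M\to L\to0$ therefore gives an exact sequence of $R$-modules with components
\[
0\to E^{j-1}(L)\to E^j(U)\to K^{j+1}\to0 .
\]
This proves (\ref{four}), and shows that $E(U)$ lives in one parity and has dimension at most $k$.

Finally, $E(L)$ has depth at least $k$ and $E(M)$ has depth at least $k-1$. Hence $K$ has depth at least $k$, and so does $E(U)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use induction on $k$, and prove the following statement at the same time.
\begin{itemize}
\item[$(*)$]For simple $L,N\in\cB$ and $j\ge1$, the space $E^j(L,N)$ is spanned by products of classes of degree one between simple modules.
\end{itemize}
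Both claims are clear for $k=0$. Let $k\ge1$.

Every simple object of $\cB'$ is the image under $T$ of a unique simple object of $\cB$, and $T$ respects Yoneda products. So Lemma \ref{ext1} and $(*)$ for $\cB'$ show that $T:E(L,N)\to E(TL,TN)$ is surjective. Moreover each class of positive degree lifts to a sum of products of classes of degree one. Also $E(TL,TN)$ is $(k-1)$-pure by induction. Thus, by (\ref{adj}), the last two hypotheses of Lemma \ref{step} always hold.

By Lemmas \ref{conn} and \ref{step}, if $E(L,N)$ is $k$-pure for one simple $L\in\cB$, then it is $k$-pure for all of them. The same holds in the second variable, because $E(L,N)\cong E(N^*,L^*)$ and the dual block also has atypicality $k$.

The polynomial ring in Theorem \ref{input}(d) is finite over $R$, so it is $k$-pure. Hence so is its summand $E(N_0,N_0)$. This proves that all $E(L,N)$ are $k$-pure, and that (\ref{four}) is always exact.

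To prove $(*)$, take $\alpha\in E^{j+1}(L,N)$ with $j\ge1$, and choose $y$ with $TL\ne0$. Subtracting a sum of products of classes of degree one, we may assume $T\alpha=0$. By (\ref{four}), $\alpha$ is the product of a class in $E^1(L,U)$ and a class in $E^j(U,N)$. Since $U$ is semisimple, induction on $j$ finishes the proof.
\end{proof}

For an admissibly labeled block $\cB$ of atypicality $k$, set
\[
e_\cB=\sum_{D\in\cD_k}\ \sum_{j\ge0}\dim E^j(L(D),L(O_k))\,t^j\,D .
\]
Taking the alternating sum of dimensions in (\ref{four}), with $N=L(O_k)$, gives the next result.

\begin{corollary}\label{rec}
If $k\ge1$, then $\pi_ye_\cB=0$ for $y\ne y_k$, and $\pi_{y}e_\cB=-t^{-1}e_{\cB'}$ for $y=y_k$.
\end{corollary}

\section{The Graph $\cG$ and Cancelation along a Round.}

We now show that the paths in $\cG$ solve the equations of Corollary \ref{rec}.

When dealing with $k$ caps we work on a finite interval of gaps $J=[a,b]$, with $b-a>2k$, and with $a=0$ in type D. Height functions are defined on $J$, so $h/y$ is defined on $[a,b-2]$. Let $V_k(J)$ be the vector space over $\mathbb Q(t)$ spanned by the diagrams in $\cD_k$ whose caps lie between $a$ and $b$. For such a diagram $D$, the paths from $(D,h)$ and their weights depend only on the restriction of $h$ to $J$.

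A gap $y\in J$ is a {\it valley} of $h$ if it is lower than its neighbors in $J$, and a {\it peak} if it is higher. The {\it flip} $h^y$ at a valley $y$ is obtained by adding $2$ to $h(y)$. A {\it round} for $h$ is an ordering of $J$ in which each gap precedes its higher neighbors. The gaps can be flipped one after another in this order, and the result is $h+2$. Set $\sigma_a=\sigma$ and $\sigma_b=1$.

\begin{lemma}\label{u}
There are elements $u_k(h)\in V_k(J)$, with $u_{-1}=0$ and $u_0=O_0$, such that $u_k(h+1)=t^ku_k(h)$, and such that for every valley $y$ of $h$
\begin{align}
u_k(h)&=u_k(h^y)+t^{h(y)+1}\iota_yu_{k-1}(h/y)&&\text{if } a<y<b,\label{flip}\\
u_k(h)&=\sigma_y\,u_k(h^y)&&\text{if } y\in\{a,b\}.\label{endflip}
\end{align}
The coefficient of $D$ in $\prod_{j=1}^k(1-t^{2\eps j})\,u_k(h)$ is $\sum_\gamma t^{l(\gamma)}$, summed over the paths of length $k$ from $(D,h)$.
\end{lemma}

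\begin{proof}
Let $k\ge1$, and assume the result for smaller $k$. For a valley $y$ define an affine map of $V_k(J)$ by
\[
A_{h,y}(x)=\begin{cases}x+t^{h(y)+1}\iota_yu_{k-1}(h/y)&\text{if } a<y<b,\\ \sigma_yx&\text{if } y\in\{a,b\}.\end{cases}
\]
Note that $A_{h+1,y}(t^kx)=t^kA_{h,y}(x)$.

If $y<z$ are both valleys, then $z\ge y+2$. We claim that
\begin{equation}\label{diamond}
A_{h,y}A_{h^y,z}=A_{h,z}A_{h^z,y}.
\end{equation}
If neither gap is an end of $J$, then by (\ref{flip}) for $k-1$ the two sides differ by
\[
t^{h(y)+h(z)+2}\,(\iota_y\iota_{z-2}-\iota_z\iota_y)\,u_{k-2}((h/z)/y),
\]
which is zero by (\ref{TL2}). If exactly one is an end, the claim follows from (\ref{endflip}) for $k-1$, together with $\sigma\iota_z=\iota_z\sigma$ when $y=a$. If both are ends it is obvious.

Let $A_h$ be the product of these maps along a round, with the first flip written on the left. Any two rounds are related by exchanging consecutive terms that are not neighbors in $J$. So $A_h$ does not depend on the round, by (\ref{diamond}). Using the round given by $\prec$ we find
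\[
A_h(x)=\sigma x+\beta(h),\qquad \beta(h)=\sum_{a<y<b}t^{h(y)+1}\sigma^{s}\iota_yu_{k-1}(h^{[y]}/y),
\]
where $s$ depends on $y$ as in the definition of a legal move.

Define $u_k(h)$ to be the unique solution of $x=A_h(t^{2k}x)$. Then $u_k(h+1)=t^ku_k(h)$ by uniqueness. If $y$ is a valley, some round for $h$ begins with $y$, and moving $y$ to the end gives a round for $h^y$. Hence $A_{h,y}A_{h^y}=A_hA_{h+2,y}$. For $x=u_k(h^y)$ this gives
\[
A_{h,y}(x)=A_{h,y}A_{h^y}(t^{2k}x)=A_h\bigl(t^{2k}A_{h,y}(x)\bigr).
\]
So $A_{h,y}(x)=u_k(h)$, which proves (\ref{flip}) and (\ref{endflip}).

Finally, the defining equation gives $(1-t^{2k})u_k(h)=\beta(h)$ in type A, and $(1-t^{4k})u_k(h)=\beta(h)+\sigma\beta(h+2)$ in type D. The terms on the right correspond to the choices of a first legal move, so the last assertion follows by induction.
\end{proof}

For $a<y<b$ set
\[
\kappa_y(h)=\begin{cases}-t^{h(y)}u_{k-1}(h/y)&\text{if $y$ is a valley},\\ \phantom{-}t^{h(y)}u_{k-1}(h/y)&\text{if $y$ is a peak},\\ \phantom{-}0&\text{otherwise.}\end{cases}
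\]

\begin{lemma}\label{cancel}
Let $a<y<b$ with $b-y\ge2k$, and in type A assume also that $y-a\ge2k$. Then $\pi_yu_k(h)=\kappa_y(h)$.
\end{lemma}

\begin{proof}
Both sides vanish if $k=0$. Let $k\ge1$ and put $\delta(h)=\pi_yu_k(h)-\kappa_y(h)$. We first show that
\begin{equation}\label{inv}
\delta(h)=\delta(h^z)\quad\text{for every valley $z$ with } a<z<b .
\end{equation}
By (\ref{flip}), this says that
\[
t^{h(z)+1}\pi_y\iota_zu_{k-1}(h/z)=\kappa_y(h)-\kappa_y(h^z).
\]
There are three cases.
\begin{itemize}
\item If $z=y$, both sides equal $-(t^{h(y)}+t^{h(y)+2})u_{k-1}(h/y)$.
\item If $z=y\pm1$, the left side is $t^{h(y)}u_{k-1}(h/z)$. Either $y$ is a peak of $h$ and $\kappa_y(h^z)=0$, or $y$ is a valley of $h^z$ and $\kappa_y(h)=0$. We have $h/y=h/z$ in the first case and $h^z/y=h/z$ in the second, so the two sides agree.
\item If $|z-y|\ge2$, then (\ref{TL2}) gives $\pi_y\iota_z=\iota_{z'}\pi_{y'}$, where the larger index is lowered by two. Apply the induction hypothesis on the left, and (\ref{flip}) for $k-1$ on the right. If $y$ is neither a peak nor a valley, both sides vanish. Otherwise both equal
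\[
\pm\, t^{h(y)+h(z)+1}\iota_{z'}u_{k-2}((h/z)/y'),
\]
with the plus sign for a peak and the minus sign for a valley.
\end{itemize}
This proves (\ref{inv}).

If the valley $z$ is an end of $J$ and $|z-y|\ge2$, then $\delta(h)=\sigma_z\delta(h^z)$ by (\ref{endflip}). These two facts cover all flips, unless $y=1$ in type D. Apart from that case, two rounds give $\delta(h)=\delta(h+4)$.

Now let $y=1$ in type D. Let $\sigma h$ be the other height function that agrees with $h$ away from $0$, so that $u_k(\sigma h)=\sigma u_k(h)$ by (\ref{endflip}). Put $\delta'(h)=\delta(\sigma h)$. A flip at $0$ exchanges $\delta$ and $\delta'$. A flip at $z\ge2$ commutes with $\sigma$, so it preserves both. A flip at $1$ preserves $\delta$ by (\ref{inv}). It also preserves $\delta'$, because $\pi_1\sigma\iota_1=0$ and $\kappa_1(\sigma h)=\kappa_1(\sigma h^1)=0$. So again two rounds give $\delta(h)=\delta(h+4)$.

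Since $\delta(h+4)=t^{4k}\delta(h)$, we conclude that $\delta(h)=0$.
\end{proof}

\begin{proposition}\label{hilb}
For any admissibly labeled block $\cB$ of atypicality $k$,
\[
e_\cB=\prod_{j=1}^k(1-t^{2\eps j})^{-1}\sum_{D\in\cD_k}P_D(t)\,D .
\]
\end{proposition}

\begin{proof}
Call the right side $p_k$. By Lemma \ref{u}, any finite set of its coefficients agrees with those of $t^{-\eps k(k+1)/2}u_k(h_k)$ once $J$ is large. Let $k\ge1$, and apply Lemma \ref{cancel} on such intervals.

In type A, the function $h_k$ has a valley at $k$ and is monotone on each side of it, and $h_k/k=h_{k-1}+1$. In type D, the function $h_k$ is monotone, while $\sigma h_k$ has a valley of height $1$ at the gap $1$, and $(\sigma h_k)/1=h_{k-1}+2$. So in both types
\[
\pi_{y_k}u_k(h_k)=-t^{\eps k-1}u_{k-1}(h_{k-1}),
\]
and the other $\pi_y$ give zero. Hence $\pi_{y_k}p_k=-t^{-1}p_{k-1}$, and $\pi_yp_k=0$ for $y\ne y_k$.

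The proposition is clear for $k=0$. By induction and Corollary \ref{rec}, the difference $e_\cB-p_k=\sum x_DD$ is killed by every $\pi_y$. Writing $D=\iota_yD'$ we obtain
\[
(1+t^2)\,x_D=t\sum_{\pi_yD''=D'}x_{D''}.
\]
All $x_D$ lie in $t^{-\eps k(k+1)/2}\Z[[t]]$. A nonzero $x_D$ of least order in $t$ would contradict this equation, so all of them vanish.
\end{proof}

\section{From Relative to Absolute Cohomology.}

From now on $\cB$ is the principal block of $\cF$, so $k=d$.

\begin{proposition}\label{free}
The $R$-module $E(\C,L(D))$ is free and nonzero. The degrees of a basis have generating function $P_D(t)$, and the rank is $|\sdim L(D)|$.
\end{proposition}

\begin{proof}
Since $R$ is a polynomial ring in $d$ variables, a $d$-pure module is free. The category $\cF$ has a contravariant duality fixing the simple modules, so $E(\C,L(D))$ and $E(L(D),\C)$ have the same Hilbert series. The degrees are now given by Proposition \ref{hilb}. Every diagram with a cap admits a legal move, so $P_D\ne0$.

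To find the rank we may assume $d\ge1$. Let $n_1,\dots,n_p$ be the degrees of a basis. They have the same parity by Theorem B. The basis defines a morphism $\bigoplus_i\C[-n_i]\to L(D)$ in the bounded derived category of $\cF$. Its cone $Z$ satisfies $E(\C,Z)=0$, where $E$ now denotes the graded Hom in the derived category.

Suppose that $E(L,Z)$ is a torsion $R$-module for some simple $L\in\cB$, and let $M$ and $U$ be as in Lemma \ref{step}. By (\ref{adj}) and Theorem B, the module $E(M,N)$ is torsion for every simple $N\in\cB$. Hence $E(M,Z)$ is torsion, and therefore so is $E(U,Z)$. Starting from $L=\C$ and using Lemma \ref{conn}, we see that $E(L,Z)$ is torsion for all simple $L\in\cB$. Thus $E(Z,Z)$ is torsion.

The composite $\C\to Z^*\otimes Z\to\C$ is multiplication by $\sdim L(D)-\sum_i(-1)^{n_i}$. If this number were nonzero, $R$ would be a summand of $E(\C,Z^*\otimes Z)=E(Z,Z)$. Hence it is zero, and $|\sdim L(D)|=p$.
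\end{proof}

\begin{lemma}\label{HS}
Let $X$ be a finite dimensional $\fg$-module that is semisimple over $\fg_0$. If $H^*(\fg,\fg_0;X)$ is free over $H^*(\fg,\fg_0)$, then the image of a homogeneous basis is a basis of $H^*(\fg,X)$ over $H^*(\fg)$.
\end{lemma}

\begin{proof}
Since $\fg_0$ is reductive and acts semisimply on $\fg$ and $X$, the Hochschild--Serre spectral sequence converging to $H^*(\fg,X)$ has second page $H^*(\fg_0)\otimes H^*(\fg,\fg_0;X)$, see \cite{F}.

Represent the basis by relative cocycles of degrees $n_i$. Multiplication by these cocycles defines a map of complexes
\[
\bigoplus_iC^*(\fg,\C)[-n_i]\longrightarrow C^*(\fg,X).
\]
It respects the Hochschild--Serre filtrations, if the filtration of the $i$th summand is shifted by $n_i$. On second pages it is the identity of $H^*(\fg_0)$ tensored with the isomorphism given by the basis. The filtrations are finite in each degree, so the map is a quasi-isomorphism.
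\end{proof}

\begin{proof}[Proof of Theorem A]
A finite dimensional simple module is semisimple over $\fg_0$. Outside the principal block its relative cohomology vanishes, and Lemma \ref{HS} gives (a). By the same lemma, it is enough to prove (b) and (c) for $H^*(\fg,\fg_0;L)$ as a module over $H^*(\fg,\fg_0)$.

If $G$ is connected, this is Proposition \ref{free}. The case of $\pgl(m|n)$ follows, since its relative cochain complexes are the same as those of $\gl(m|n)$.

Let $G=OSp(r|2n)$. As noted after Theorem \ref{input}, the module $L$ is a summand of the restriction of some $L(D)$. We have
\begin{equation}\label{res}
H^*(\fg,\fg_0;L(D))=E(\C,L(D))\oplus E(\C,L(D)\otimes\det).
\end{equation}
Outside the Pfaffian case $H^*(\fg,\fg_0)=R$, so $E(\C,\det)=0$. By Proposition \ref{free} the module $\det$ is not in $\cB$, and therefore neither is $L(D)\otimes\det$. So $L(D)$ remains simple over $\fg$, and the second summand in (\ref{res}) vanishes. The result follows from Proposition \ref{free}.

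In the Pfaffian case, (\ref{det}) and (\ref{res}) show that $H^*(\fg,\fg_0;L)$ is a summand of a free graded $R$-module. It therefore has depth $d$ over the polynomial ring $H^*(\fg,\fg_0)$, and so is free over that ring. The Hilbert series of that ring is $1+t^{2d}$ times the series of $R$.

If $\sigma D\ne D$, then $L=L(D)$. If $\sigma D=D$, then $L(D)$ is the sum of two conjugate simple $\fg$-modules, which have the same superdimension and the same cohomology dimensions. In both cases (\ref{res}) gives the formula in (c), and setting $t=1$ gives the rank.
\end{proof}

It remains to consider $\fsl(n|n)$ and $\psl(n|n)$ for $n\ge2$. Their finite dimensional simple modules are restrictions of simple modules over $\gl(n|n)$ and $\pgl(n|n)$ respectively. For $x\in\C$ let $\C_x$ be the one dimensional module given by $x$ times the supertrace.

\begin{corollary}\label{psl}
Let $\fg$ be $\gl(n|n)$ or $\pgl(n|n)$, let $\fg'=[\fg,\fg]$, and let $L$ be a finite dimensional simple $\fg$-module. Then
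\[
\sum_j\dim H^j(\fg',L)\,t^j=\frac{\sum_j\dim H^j(\fg)\,t^j}{1+t}\ \sum_xP_{L\otimes\C_x}(t),
\]
where $x$ runs over the numbers for which $L\otimes\C_x$ is in the principal block.
\end{corollary}

\begin{proof}
The one dimensional algebra $\fg/\fg'$ acts semisimply on $H^*(\fg',L)$. Let $H^*_x$ be the eigenspace dual to $\C_x$. The Hochschild--Serre sequence for the ideal $\fg'$ gives $H^j(\fg,L\otimes\C_x)\cong H^j_x\oplus H^{j-1}_x$. Now sum over $x$ and apply Theorem A.
\end{proof}

\begin{remark}
Let $L,N$ be simple modules over $GL(m|n)$ or $OSp(r|2n)$ of maximal atypicality $d$. By Theorem B, $\Ext^*_{(\fg,\fg_0)}(L,N)$ is free over $H^*(\fg,\fg_0)$. Applying Lemma \ref{HS} to $L^*\otimes N$, we see that $\Ext^*_{U(\fg)}(L,N)$ is free over $H^*(\fg)$ as well.
\end{remark}

\begin{remark}
In type A a path in (\ref{PD}) is just an order of removing the caps, in which each cap is removed after those below it. At $t=1$, Proposition \ref{free} thus recovers for the principal block the superdimension formula of Weissauer, see \cite{HW}. In type D the superdimensions were found by Gorelik and Heidersdorf \cite{GH}. The polynomial $P_D(t)$ is a graded version of these numbers.
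\end{remark}

\end{document}
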